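\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Char}{char}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of exponential stabilization of waves\\
for the Zaremba boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
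\maketitle

\begin{abstract}
Cornilleau and Robbiano showed that damped waves with mixed Dirichlet--Neumann
boundary condition decay exponentially under a modified geometric control
condition. We give a short proof of their theorem, under a weaker hypothesis.
The original proof has two hard steps: locating the semiclassical measure near
the jump of the boundary condition, and excluding mass at diffractive points of
the Neumann boundary. We obtain both from one Rellich identity without boundary
terms, so that no trace has to be estimated. The superposition principle for
the continuity equation then gives propagation for all orders of contact at once.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Framework}

We study damped waves whose boundary condition changes type along an interface.
The bounded open set $\Omega\subset\R^d$ has a smooth boundary
$\pa\Omega=\pa\Omega_D\sqcup\Gamma\sqcup\pa\Omega_N$. The parts $\pa\Omega_D$,
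$\pa\Omega_N$ are open in $\pa\Omega$, and
$\Gamma=\overline{\pa\Omega_D}\cap\overline{\pa\Omega_N}$ is a smooth manifold of
dimension $d-2$. With $D_j=-i\pa_{x_j}$, set
\[
P=P_0+\sum_j p_j(x)D_j+p_0(x),\qquad P_0=\sum_{j,k}D_jp_{jk}(x)D_k .
\]
The coefficients are smooth near $\overline\Omega$, the matrix $(p_{jk})$ is real,
symmetric and positive definite, and $p_1,\dots,p_d$ are real. Given a smooth
function $a\ge0$, the equation is
\begin{equation}\label{eq:wave}
\pa_t^2u+Pu+a\,\pa_tu=0\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\pa\Omega_D,\qquad \pa_\nu u=0\ \text{ on }\pa\Omega_N,
\end{equation}
where $\pa_\nu$ is the normal derivative for the metric defined by $P_0$. The
damped region is $\omega=\{x\in\overline\Omega:\ a(x)>0\}$.

When the boundary condition does not change type, exponential decay under
geometric control goes back to Bardos, Lebeau and Rauch~\cite{BLR}. The approach
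through measures at a boundary was developed by G\'erard and
Leichtnam~\cite{GL}, Lebeau~\cite{Leb}, and Burq and Lebeau~\cite{BL}. For the
Zaremba condition, the domain of $P$ is not contained in $H^{3/2}$ in general
(Shamir~\cite{Sh}). Multiplier methods were applied to mixed problems by Bey,
Loh\'eac and Moussaoui~\cite{BLM}.

Cornilleau and Robbiano~\cite{CR} proved exponential decay for~\eqref{eq:wave}
under a condition on rays. Their proof uses microlocal trace estimates, a
Wiener--Hopf factorization at $\Gamma$, a semiclassical $H^{1+s}$ regularity
theorem, Fourier integral operators and Airy multipliers following
Tataru~\cite{Ta}, and an induction on the order of contact of rays. The proof
below needs none of these. It quotes no result from~\cite{CR} and no theorem on
propagation of singularities.

\subsection{Geometry}\label{sec:geometry}

Write $g(\xi,\tilde\xi)=\sum p_{jk}(x)\xi_j\tilde\xi_k$,
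$|\xi|_g^2=g(\xi,\bar\xi)$ and $p=|\xi|_g^2-1$. The Hamiltonian field of $p$ is
$H_p=\pa_\xi p\cdot\pa_x-\pa_xp\cdot\pa_\xi$, and $\pi$ is the projection on the base.

\paragraph{Adapted charts.}
Let $S$ be one of $\Omega$, $\pa\Omega$, $\Gamma$. Near a point of $S$ we use
coordinates $x=(y,z)$ ranging over a box, with dual variables $\xi=(\eta,\zeta)$,
in which $S=\{z=0\}$.
\begin{itemize}
\item For $S=\Omega$, $y=x$ and there is no variable $z$.
\item For $S=\pa\Omega$, we take normal geodesic coordinates $y=x'$, $z=x_d$. Then
$\Omega=\{x_d>0\}$, $p=\xi_d^2+R(x,\xi')-1$, and
\[
H_p=2\xi_d\pa_{x_d}+\kappa\,\pa_{\xi_d}+H'_R,\qquad \kappa(x,\xi')=-\pa_{x_d}R(x,\xi'),
\]
where $H'_R$ is the Hamiltonian field of $R$ in the variables $(x',\xi')$.
\item For $S=\Gamma$, we require moreover that $x'=(x_1,x'')$ be normal geodesic
coordinates for $\Gamma$ in $\pa\Omega$, with $\pa\Omega_D=\{x_d=0,\ x_1<0\}$. We set
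$y=x''$, $z=(x_1,x_d)$.
\end{itemize}
In the last two cases, with $R_S$ the induced metric on $T^*S$,
\begin{equation}\label{eq:pS}
p=|\zeta|^2+R_S(y,\eta)-1\quad\text{on }\{z=0\}.
\end{equation}
A chart adapted to $S$ is called \emph{homogeneous} if it meets none of the sets
that follow $S$ in the list $\Omega,\pa\Omega,\Gamma$. In such a chart neither the
domain nor the boundary condition depends on $y$. Finitely many homogeneous
charts cover $\overline\Omega$.

\paragraph{Generalized flow.}
The set $\Char(P)$ is the union of $\{p=0\}\subset T^*\Omega$ and
$\{R\le1\}\subset T^*\pa\Omega$. Its boundary part splits into the hyperbolic set
$\cH=\{R<1\}$ and the glancing set $\cG=\{R=1\}$, which we identify with
$\{x_d=\xi_d=p=0\}$. The diffractive set is $\cG_d=\cG\cap\{\kappa>0\}$.

A \emph{generalized bicharacteristic} is a curve $\gamma$ in $\Char(P)$, with
$(x,\xi')$ continuous near the boundary, that has the following properties
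(derivatives are taken along the times at which $\gamma\notin\cH$).
\begin{description}
\item[a)] If $\gamma(s)\in T^*\Omega\cup\cG_d$, then $\dot\gamma(s)$ exists and equals $H_p$.
\item[b)] If $\gamma(s)\in\cG\setminus\cG_d$, then $\dot\gamma(s)$ exists and equals $H'_R$.
\item[c)] If $\gamma(s)\in\cH$, then $\gamma$ lies in $T^*\Omega$ at all other nearby
times, and $\xi_d(s\pm0)=\pm\sqrt{1-R}$.
\end{description}
We say that \emph{contacts are finite} if no integral curve of $H_p$ in $\{p=0\}$
is tangent to $\pa\Omega$ to infinite order. In that case there is exactly one
generalized bicharacteristic $\gamma(s,\rho)$ with $\gamma(0,\rho)=\rho$, on any
interval containing $0$. This fact about ordinary differential equations defines
the Melrose--Sj\"ostrand flow used in~\cite{CR}; see \cite{MS} and
\cite[Section 24.3]{Ho}.

\paragraph{Flow on the interface.}
Let $\gamma_{\rm sing}$ be the Hamiltonian flow of $R_\Gamma$ on $T^*\Gamma$. For
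$\rho\in\Char(P)$ above $\Gamma$, the curve $\gamma_{\rm sing}(s,\rho)$ starts from
the component $(x'',\xi'')$ of $\rho$. We identify $S^*\Gamma=\{R_\Gamma=1\}$ with
$\{z=\zeta=0,\ p=0\}$.

\subsection{Statement of Theorems}

The hypothesis of~\cite{CR} reads as follows.

\begin{definition}
The modified Geometric Control Condition (mGCC) holds if contacts are finite and
every $\rho\in\Char(P)$ admits a time $s_0\in\R$ such that:
\begin{itemize}
\item if $\pi(\rho)\notin\Gamma$, then $\pi\gamma(s_0,\rho)\in\omega$, and between the
times $0$ and $s_0$ the curve $\gamma(\cdot,\rho)$ passes above $\Gamma$ only at
points of $\cH$;
\item if $\pi(\rho)\in\Gamma$, then $\pi\gamma_{\rm sing}(s_0,\rho)\in\omega$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:G}
The mGCC implies the following two properties.
\begin{description}
\item[(G1)] For $\rho\in\Char(P)$ with $\pi(\rho)\notin\Gamma$, there is $s_0\in\R$ such
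that $\pi\gamma(s_0,\rho)\in\omega$ and $\pi\gamma(s,\rho)\notin\Gamma$ on the closed
interval between $0$ and $s_0$.
\item[(G2)] For $\rho\in S^*\Gamma$, there is $s_0\in\R$ such that
$\pi\gamma_{\rm sing}(s_0,\rho)\in\omega$.
\end{description}
\end{lemma}

\begin{proof}
Property (G2) is part of the definition. Above each $x\in\Gamma$ lies the point of
$\Char(P)$ with $\xi_1=1$, $\xi''=0$. As $R_\Gamma$ is quadratic in $\xi''$, the curve
$\gamma_{\rm sing}$ issued from it is constant. So the mGCC forces
$\Gamma\subset\omega$. Since $\omega$ is open in $\overline\Omega$, a ray starting off
$\Gamma$ enters $\omega$ before it first meets $\Gamma$. This gives (G1).
\end{proof}

\begin{remark}
Conditions (G1), (G2) are strictly weaker than the mGCC, and allow $a$ to vanish
near $\Gamma$. Take the Euclidean unit disc, $\Gamma=\{(\pm1,0)\}$ and
$\omega=\{|x_1|<1/2\}$. A ray in one of the two undamped caps leaves it in both time
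directions, and meets $\Gamma$ at most once in between. So (G1) holds, and (G2) is
empty. We make no claim that the support of a measure reflects specularly at an
undamped point of $\Gamma$. By the proof above, there is no such point under the mGCC.
\end{remark}

We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$. Let $V=\{u\in H^1(\Omega):\ u=0\text{ on }\pa\Omega_D\}$. The boundary
condition has its usual variational meaning: $u\in\cD(P)$ when $u\in V$,
$P_0u\in L^2(\Omega)$ and
\begin{equation}\label{eq:green}
\int_\Omega g(\nabla u,\nabla\bar v)=(P_0u|v)\quad\text{for all }v\in V.
\end{equation}
As in~\cite{CR}, $P$ is assumed self-adjoint on $\cD(P)$, with
$(Pu|u)\ge c\|u\|^2_{H^1}$ for some $c>0$. Thus $V=\cD(P^{1/2})$. The energy space is
$H=V\oplus L^2(\Omega)$, with squared norm $\|P^{1/2}u_0\|^2+\|u_1\|^2$.\footnote{It is
written $H^1(\Omega)\oplus L^2(\Omega)$ in~\cite{CR}. The Dirichlet condition on the
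first component has to be understood there, for $A$ to be densely defined.}
Equation~\eqref{eq:wave} becomes $\pa_tU=AU$, where
\[
A=\begin{pmatrix}0&1\\-P&-a\end{pmatrix},\qquad \cD(A)=\cD(P)\oplus V .
\]

\begin{theorem}\label{th:resolvent}
Suppose that the mGCC holds or, more generally, that contacts are finite and
(G1), (G2) hold. Then
\begin{description}
\item[1)] $\|e^{tA}\|_{\mathcal L(H)}\le1$ for $t\ge0$;
\item[2)] $A-i\lambda$ is invertible for every $\lambda\in\R$;
\item[3)] $\sup_{\lambda\in\R}\|(A-i\lambda)^{-1}\|_{\mathcal L(H)}<\infty$.
\end{description}
\end{theorem}

By the Gearhart--Huang--Pr\"uss theorem \cite{Ge,Hu,Pr}, a semigroup on a Hilbert
space with these three properties is exponentially stable. This gives the main
theorem.

\begin{theorem}\label{th:decay}
Under the same hypotheses, there are $C,c>0$ such that
$\|e^{tA}\|_{\mathcal L(H)}\le Ce^{-ct}$ for $t\ge0$.
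\end{theorem}

The proof is by contradiction. Section~\ref{sec:semi} produces quasimodes and
proves a Rellich identity, which shows that their normal derivatives do not
concentrate at the boundary. In Section~\ref{sec:measure} we can therefore cut them
off at distance $h$ from $\pa\Omega$. This gives quasimodes on $\R^d$, whose measure
lies in $\{p=0\}$. Section~\ref{sec:properties} proves the transport equation, and
excludes mass on $\cG_d$ by the same Rellich identity at the scale $h^{2/3}$.
Section~\ref{sec:propagation} decomposes the measure into rays. The inclusion
$\Gamma\subset\omega$ is not used again. A reader who wants only the theorem under
the mGCC may skip Section~\ref{sec:gamma}.

Several ideas come from earlier work. The overall scheme and the shrinking cutoffs
of Section~\ref{sec:diffractive} follow~\cite{CR}, where the multiplier $x_d\xi_d$
also appears, but only after the trace estimates. Radial multipliers for
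non-concentration with mixed conditions were used by Christianson~\cite{Ch}, and
$h$-dependent multipliers for the Neumann problem by Christianson and
Toth~\cite{CT}. Computing commutators in the quadratic form, with operators that
preserve its domain, is the method of Vasy~\cite{Va}. The superposition principle is
due to Ambrosio (see~\cite{AGS}), and Ambrosio and Trevisan~\cite{AT} transfer it
to other spaces by an embedding, as we do. Its relevance to waves was pointed out by
Burq, Dehman and Le Rousseau~\cite{BDL}, who prove a version for supports at a
boundary by another method.

\section{Semiclassical formulation}\label{sec:semi}

\subsection{Notations and pseudo-differential calculus}

Fix $\phi\in C_0^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$.
Integrals, adjoints and divergences always refer to the Lebesgue measure of
$\Omega$, which has a smooth density $J>0$ in a chart.

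For symbols bounded with all derivatives, $\Op(b)=b(x,hD)$ is uniformly bounded on
$L^2$, and in operator norm
\begin{gather*}
\Op(b)\Op(c)=\Op(bc)+O(h),\qquad \Op(b)^*=\Op(\bar b)+O(h),\\
[\Op(c),\Op(b)]=-ih\Op(\{c,b\})+O(h^2).
\end{gather*}
When $b$ has compact support, $c$ may also be polynomial in $\xi$. See
\cite[Chapter 4]{Zw}.

In a homogeneous chart, a \emph{tangential symbol} is a function
$b(x,\eta)\in C_0^\infty$. We set $\op(b)=b(x,hD_y)\chi(y)$, where $\chi$ is a cutoff in
the chart, equal to $1$ near the support of $b$. This operator acts on each slice
$\{z=\text{const}\}$, and the rules above hold uniformly on the slices. Since the
boundary condition does not depend on $y$, both $\op(b)$ and $\op(b)^*$ preserve $V$.

\subsection{Reduction of the resolvent estimate}

The operator $A$ is dissipative and has a compact inverse. Item 1) follows from the
Lumer--Phillips theorem. Let $P_\lambda=P-\lambda^2+i\lambda a$, so that
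$P_\lambda^*=P_{-\lambda}$. If $A(u_0,u_1)=i\lambda(u_0,u_1)$ with $\lambda\ne0$ real,
then $P_\lambda u_0=0$. The imaginary part of $(P_\lambda u_0|u_0)$ shows that $u_0=0$ in
$\omega$, which meets every component of $\Omega$ by (G1). Unique continuation from
an open set for second order elliptic equations \cite[Section 17.2]{Ho} gives
$u_0=0$. This proves item 2).

\begin{lemma}
Item 3) holds if, for all sufficiently large $|\lambda|$,
\begin{equation}\label{eq:scalar}
|\lambda|\,\|u\|\le C\|P_\lambda u\|,\qquad u\in\cD(P).
\end{equation}
\end{lemma}

\begin{proof}
By item 2), only large $|\lambda|$ matter. Estimate~\eqref{eq:scalar} for
$\pm\lambda$ makes $P_{-\lambda}$ bijective. Let $(A-i\lambda)(u_0,u_1)=(f_0,f_1)$ have
norm $1$ in $H$, so that
\[
u_1=i\lambda u_0+f_0,\qquad Pu_0+(a+i\lambda)u_1=-f_1 .
\]
Solve $P_{-\lambda}w=u_1$. From~\eqref{eq:scalar} and the real part of
$(P_{-\lambda}w|w)$ we get $|\lambda|\|w\|+\|P^{1/2}w\|\le C\|u_1\|$. Hence
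\[
\|u_1\|^2=(u_1|P_{-\lambda}w)=(P^{1/2}f_0|P^{1/2}w)-i\lambda(f_1|w)\le C\|u_1\|.
\]
So $u_1$ and $\lambda u_0$ are bounded in $L^2$, and then
$(Pu_0|u_0)=-((a+i\lambda)u_1+f_1|u_0)$ is bounded.
\end{proof}

From now on, suppose that~\eqref{eq:scalar} fails. Along a sequence
$h=1/|\lambda|\to0$ there are $u_h\in\cD(P)$ with $\|u_h\|=1$ and
$\|P_\lambda u_h\|=o(|\lambda|)$. The imaginary and real parts of $(P_\lambda u_h|u_h)$
show that $(au_h|u_h)\to0$ and that $h\nabla u_h$ is bounded in $L^2$. In particular
$au_h\to0$ in $L^2$, so
\begin{equation}\label{eq:quasi}
(h^2P_0-1)u_h=hf_h,\qquad f_h=-\sum_jp_jhD_ju_h+o_{L^2}(1),\qquad
\int_\Omega|h\nabla u_h|_g^2\to1 .
\end{equation}
After extraction, $|h\nabla u_h|_g^2\,dx$ converges weakly to a finite measure
$\mathcal E$ on $\overline\Omega$.

\subsection{A priori estimate on normal derivatives}

For a real vector field $X$, the function $Q_X=H_p(X\cdot\xi)$ is a real quadratic
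form in $\xi$. Such forms are extended to complex vectors as Hermitian forms.

\begin{lemma}[Rellich identity]\label{lem:rellich}
Let $X$ be smooth on $\overline\Omega$, tangent to $\pa\Omega$ and zero on $\Gamma$. If
$w\in\cD(P)$ and $(h^2P_0-1)w=hF$, then
\begin{equation}\label{eq:rellich}
\int_\Omega Q_X(x,h\nabla w)+h\Re\int_\Omega g(\nabla\dv X,h\nabla w)\,\bar w
=\Re\big(F\,\big|\,2hXw+h(\dv X)w\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=|h\nabla w|_g^2-|w|^2$. Formula~\eqref{eq:green} with $v=(\dv X)w$ gives
\[
\int_\Omega\ell\dv X+h\Re\int_\Omega g(\nabla\dv X,h\nabla w)\,\bar w=h\Re(F|(\dv X)w).
\]
It remains to prove
\begin{equation}\label{eq:inner}
\int_\Omega Q_X(x,h\nabla w)-\int_\Omega\ell\dv X=2h\Re(F|Xw).
\end{equation}
First let $X$ vanish near $\Gamma$. Regularity for the pure Dirichlet and Neumann
problems gives $w\in H^2$ near $\supp X$, and $Xw\in V$ by tangency. Take $v=Xw$
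in~\eqref{eq:green} and use the pointwise identity
\[
2\Re\big(g(h\nabla w,h\nabla X\bar w)-wX\bar w\big)=Q_X(x,h\nabla w)+X\ell .
\]
By tangency again, $\int X\ell=-\int\ell\dv X$, and~\eqref{eq:inner} follows.

In general, apply this to $(1-\phi(\dist(x,\Gamma)/r))X$ and let $r\to0$. Since $X=0$
on $\Gamma$, these fields are bounded in $C^1$. They converge pointwise in $\Omega$,
together with their first derivatives. As~\eqref{eq:inner} contains only first
derivatives of $X$ and $w$, dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:normal}
In any chart adapted to $\pa\Omega$ or to $\Gamma$, and for any cutoff $\psi\ge0$
supported in the chart,
\[
\lim_{\eps\to0}\limsup_{h\to0}\int_\Omega\psi\,\phi(|z|/\eps)\,|h\nabla_zu_h|^2=0 .
\]
\end{lemma}

\begin{proof}
The field $X=\psi\,\phi(|z|/\eps)\,z\cdot\pa_z$ is tangent to $\pa\Omega$ and zero on
$\Gamma$, and $|X|\le C\eps$. By~\eqref{eq:pS},
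\[
Q_X=2\psi\,\phi(|z|/\eps)|\zeta|^2+O\big(\eps+1_{K_\eps}\big)|\xi|^2,\qquad
K_\eps=\supp\psi\cap\{\eps\le|z|\le2\eps\}.
\]
Apply~\eqref{eq:rellich} to $u_h$ and let $h\to0$ with $\eps$ fixed. Since $f_h$ and
$h\nabla u_h$ are bounded, the upper limit in the statement is at most
$C\eps+C\mathcal E(K_\eps)$. This tends to $0$, because $1_{K_\eps}\to0$ pointwise.
\end{proof}

\section{Semiclassical measure and the characteristic set}\label{sec:measure}

\subsection{Removing the boundary layer}

Let $\theta\in C^\infty(\R;[0,1])$ vanish on $(-\infty,1/2]$ and equal $1$ on
$[1,\infty)$. The coordinate $x_d$ is the Riemannian distance to $\pa\Omega$, so
$\theta_h=\theta(x_d/h)$ is a smooth function on $\Omega$ for small $h$. Let
$v_h=\theta_hu_h$, extended by zero to $\R^d$.

\begin{proposition}\label{prop:cut}
We have $(h^2P_0-1)v_h\to0$ in $L^2(\R^d)$, the sequence $h^2\nabla^2v_h$ is bounded in
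$L^2(\R^d)$, and
\[
\|u_h-v_h\|+\|h\nabla(u_h-v_h)\|\to0 .
\]
\end{proposition}

\begin{proof}
Fix $N\ge1$. For $0<t<h$ and $0<s<Nh$,
\[
|u_h(x',t)|^2\le2|u_h(x',s)|^2+2Nh\int_0^{Nh}|\pa_{x_d}u_h|^2dx_d .
\]
Averaging in $s$ and integrating in $(x',t)$ gives
\[
\int_{x_d<h}|u_h|^2\le\frac CN+CN\int_{x_d<Nh}|h\pa_{x_d}u_h|^2 .
\]
The last integral tends to $0$ by Lemma~\ref{lem:normal}. As $N$ is arbitrary,
\begin{equation}\label{eq:layer}
\int_{x_d<h}\big(|u_h|^2+|h\pa_{x_d}u_h|^2\big)\to0 .
\end{equation}
In particular $\|u_h-v_h\|\to0$. By interior regularity $v_h\in H^2(\R^d)$, and
\[
(h^2P_0-1)v_h=h\theta_hf_h-2\theta'(x_d/h)\,h\pa_{x_d}u_h+(h^2P_0\theta_h)u_h .
\]
The function $h^2P_0\theta_h$ is uniformly bounded and supported in $\{x_d\le h\}$, so
the right side tends to $0$ by~\eqref{eq:layer}. The interior elliptic estimate in a
fixed neighborhood of $\overline\Omega$ now bounds $h^2\nabla^2v_h$.

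Pairing the equation with $v_h$ gives $\int|h\nabla v_h|_g^2\to1$. Also
$h\nabla v_h=\theta_hh\nabla u_h+o_{L^2}(1)$ by~\eqref{eq:layer}. Comparing
with~\eqref{eq:quasi}, we obtain
\[
\int_\Omega(1-\theta_h)^2|h\nabla u_h|_g^2\le\int_\Omega(1-\theta_h^2)|h\nabla u_h|_g^2\to0 ,
\]
which is the remaining assertion.
\end{proof}

\subsection{Support of the semiclassical measure}

After a further extraction, $(v_h)$ has a semiclassical measure
\cite[Chapter 5]{Zw}. This is a nonnegative Radon measure $\mu$ on $T^*\R^d$,
independent of the choice of coordinates, such that
$(\Op(b)v_h|v_h)\to\int b\,d\mu$ for $b\in C_0^\infty$.

The $v_h$ are supported in $\overline\Omega$. By the bound on $h^2\nabla^2v_h$, the parts
of $v_h$ and $h\nabla v_h$ at frequencies $|hD|\ge M$ are $O(1/M)$ in $L^2$. So nothing
is lost at infinity, and Proposition~\ref{prop:cut} yields
\begin{equation}\label{eq:limit}
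\big(\op(b)(hD)^\alpha u_h\,\big|\,(hD)^\beta u_h\big)\to\int b\,\xi^{\alpha+\beta}d\mu,
\qquad|\alpha|,|\beta|\le1,
\end{equation}
for tangential symbols $b$. The same holds for multiplication by a smooth function $b(x)$.

\begin{proposition}\label{prop:support}
The measure $\mu$ is a probability measure, supported in the compact set
$\{x\in\overline\Omega\setminus\omega,\ p=0\}$. For $S=\pa\Omega$ and for $S=\Gamma$, we have
$\zeta=0$ at $\mu$-almost every point above $S$.
\end{proposition}

\begin{proof}
Formula~\eqref{eq:limit} gives $\int d\mu=1$ and $\int a\,d\mu=0$. For $b\in C_0^\infty$,
\[
\int bp\,d\mu=\lim\big(\Op(b)(h^2P_0-1)v_h\,\big|\,v_h\big)=0.
\]
Finally, Lemma~\ref{lem:normal} and~\eqref{eq:limit} give
$\int_{z=0}\psi|\zeta|^2d\mu=0$.
\end{proof}

\section{Measure properties}\label{sec:properties}

\subsection{Action of the Hamiltonian}

Call a smooth real function $b(x,\xi)$ \emph{admissible} if, for $S=\pa\Omega$ and for
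$S=\Gamma$, its restriction to $\{z=0\}$ does not depend on $\zeta$. Equivalently, for
$x\in S$ it depends only on $x$ and on the restriction of $\xi$ to $T_xS$.

\begin{proposition}\label{prop:transport}
For every admissible $b$, we have $\int H_pb\,d\mu=0$.
\end{proposition}

\begin{proof}
\emph{Tangential symbols.} Let $b$ be real and tangential in a homogeneous chart,
and write $B=\op(b)$, $u=u_h$. We keep the notation $p_{jk}$, $p_j$ for the
coefficients in the chart. The Hermitian form
$q(v,w)=\sum(p_{jk}hD_jv|hD_kw)-(v|w)$ satisfies $q(u,w)=h(f_h|w)$ for $w\in V$. Since
$Bu$ and $B^*u$ belong to $V$,
\[
h^{-1}\big(q(Bu,u)-q(u,B^*u)\big)=(Bu|f_h)-(Bf_h|u).
\]
By \eqref{eq:quasi} and \eqref{eq:limit}, both inner products on the right tend to
$-\int b\sum p_j\xi_j\,d\mu$, because the $p_j$ are real. The left side equals
\[
h^{-1}\sum_{j,k}\Big((p_{jk}[hD_j,B]u|hD_ku)+([p_{jk},B]hD_ju|hD_ku)
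-(p_{jk}hD_ju|[hD_k,B^*]u)\Big).
\]
By the calculus and~\eqref{eq:limit}, it tends to
\[
-i\int\sum_{j,k}\big(2p_{jk}\xi_k\pa_{x_j}b+\{p_{jk},b\}\xi_j\xi_k\big)d\mu=-i\int H_pb\,d\mu .
\]
So this integral vanishes. As $\supp\mu$ is compact, the conclusion persists
without compact support in $\eta$.

\emph{General case.} By a partition of unity in $x$, we may assume that $b$ is
supported above a homogeneous chart. We treat $S=\Omega,\pa\Omega,\Gamma$ in this
order. The first case has just been done. In the other two, the first step applies
to $b(x,\eta,0)$. After subtracting this admissible function, we may assume $b=0$ on
$\{z=0\}$.

The function $(1-\phi(|z|/\eps))b$ is covered by the earlier cases, so
\[
\int H_pb\,d\mu=\int H_p\big(\phi(|z|/\eps)b\big)\,d\mu .
\]
Since $b=O(|z|)$, the last integrand is bounded on $\supp\mu$ uniformly in $\eps$. As
$\eps\to0$, it tends pointwise to $1_{z=0}H_pb=1_{z=0}\,2\zeta\cdot\pa_zb$. This is zero
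$\mu$-almost everywhere by Proposition~\ref{prop:support}.
\end{proof}

\subsection{Diffractive points}\label{sec:diffractive}

Proposition~\ref{prop:transport} still allows mass to creep along the boundary
inside $\cG_d$. The usual multiplier against this is $\pa_{x_d}$, whose boundary term
has no sign for the Neumann condition. We switch it off in a layer of width
comparable to $h^{2/3}$. The positivity lost in the layer is restored by the
following inequality.

\begin{lemma}\label{lem:poincare}
For $k\in H^1(0,\infty)$,
\[
\int_0^\infty|k|^2dt\le\int_0^\infty\big(e^{-t}|k'|^2+15(1-e^{-t})|k|^2\big)dt .
\]
\end{lemma}

\begin{proof}
For $0<t<1/4$ we have $|k(t)|^2\le2|k(t+\frac14)|^2+\frac12\int_0^{1/2}|k'|^2$. Hence
$\int_0^\infty|k|^2\le\frac18\int_0^{1/2}|k'|^2+3\int_{1/4}^\infty|k|^2$. Now use
$e^{-1/2}\ge1/8$ and $1-e^{-1/4}\ge1/5$.
\end{proof}

\begin{proposition}\label{prop:diffractive}
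We have $\mu(\cG_d\setminus\pi^{-1}\Gamma)=0$.
\end{proposition}

\begin{proof}
Fix a point of this set and a homogeneous chart around it. Choose a cutoff
$0\le\psi(x',\xi')\le1$, equal to $1$ near the point, and $\tau>0$, such that
$\kappa>15\tau$ on $\supp\psi$ for small $|x_d|$. For small $\eps>0$, let
\[
b=\psi(x',\xi')\,\phi\Big(\frac{x_d}\eps\Big)\,\phi\Big(\frac{R(x',0,\xi')-1}\eps\Big),
\qquad w=\op(b)u_h .
\]
Near $x_d=0$ the symbol $b$ does not depend on $x_d$. So $w\in H^2$ satisfies the same
boundary condition as $u_h$, and $w\in\cD(P)$. Moreover $(h^2P_0-1)w=hF$, with
\[
F=\op(b)f_h-2i\op(\pa_{x_d}b)hD_du_h-i\op(H'_Rb)u_h+O_{L^2}(h).
\]
For fixed $\eps$, formula~\eqref{eq:limit} gives
\begin{equation}\label{eq:norms}
\|w\|\to\|b\|_{L^2(\mu)},\quad\|h\pa_{x_d}w\|\to\|\xi_db\|_{L^2(\mu)},\quad
\limsup\|F\|\le C+\|H_pb\|_{L^2(\mu)},
\end{equation}
where $C$ does not depend on $\eps$.

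\emph{Step 1.} We claim that, as $h\to0$,
\begin{equation}\label{eq:mourre}
\tau\|w\|^2\le8\|F\|\,\|h\pa_{x_d}w\|+o(1).
\end{equation}
Apply Lemma~\ref{lem:rellich} with a field supported in the chart and given near
$\supp w$ by
\[
X=m(x_d)\pa_{x_d},\qquad m=1-e^{-x_d/\delta},\qquad\delta^3=h^2/\tau .
\]
There $Q_X=2m'\xi_d^2+m\kappa$ and $\dv X=m'+m\,\pa_{x_d}\log J$. Since $0\le m\le1$ and
$0\le hm'\le h/\delta\to0$, identity~\eqref{eq:rellich} gives
\[
\int_\Omega\Big(2m'|h\pa_{x_d}w|^2+m\,\kappa(x,h\nabla_{x'}w)
+hm''\Re(\bar w\,h\pa_{x_d}w)\Big)\le2\|F\|\,\|h\pa_{x_d}w\|+o(1).
\]
For the third term, $h^2(m'')^2/m'\le\tau$ implies
\[
|hm''\,\bar w\,h\pa_{x_d}w|\le m'|h\pa_{x_d}w|^2+\frac\tau4|w|^2 .
\]
For the second term, let $c=b\sqrt{\kappa-15\tau}$, a smooth tangential symbol. On
each slice $\{x_d=\text{const}\}$, the calculus gives
\[
\int\big(\kappa(x,h\nabla_{x'}w)-15\tau|w|^2\big)J\,dx'
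=\int|\op(c)u_h|^2J\,dx'+O(h)\int|u_h|^2J\,dx' .
\]
Multiply by $m(x_d)$ and integrate. Altogether,
\[
\int_\Omega\big(m'|h\pa_{x_d}w|^2+15\tau m|w|^2\big)-\frac\tau4\|w\|^2
\le2\|F\|\,\|h\pa_{x_d}w\|+o(1).
\]
In the variable $t=x_d/\delta$ we have $m'|h\pa_{x_d}w|^2=\tau e^{-t}|\pa_tw|^2$. Also
$J(x)=(1+O(\eps))J(x',0)$ on $\supp w$. So for small $\eps$,
Lemma~\ref{lem:poincare} bounds the integral from below by $\frac\tau2\|w\|^2$. This
proves~\eqref{eq:mourre}.

\emph{Step 2.} On $\supp b\cap\supp\mu$ we have $\xi_d^2=1-R\le C\eps$. Next,
$\pa_{x_d}b=O(1/\eps)$, while $H'_Rb=O(1)$ because $H'_R(R|_{x_d=0})=O(x_d)$. Therefore
$\|H_pb\|_{L^2(\mu)}\le C\eps^{-1/2}$. Since $\xi_d=0$ almost everywhere on $\{x_d=0\}$,
we also have
\[
\|\xi_db\|_{L^2(\mu)}^2\le C\eps\,\mu(0<x_d\le2\eps).
\]
Finally $b=\psi$ on $\cG$. So \eqref{eq:norms} and \eqref{eq:mourre} give
\[
\int_\cG\psi^2d\mu\le\|b\|^2_{L^2(\mu)}\le C\,\mu(0<x_d\le2\eps)^{1/2},
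\]
and the right side tends to $0$ with $\eps$.
\end{proof}

\section{Support propagation results}\label{sec:propagation}

We use the stationary case of the superposition principle in Euclidean space
\cite[Theorem 8.2.1]{AGS}.

\begin{quote}\itshape
Let $\hat\mu$ be a Borel probability measure on $\R^n$ and $W$ a bounded Borel vector
field, with $\int W\cdot\nabla\Theta\,d\hat\mu=0$ for all $\Theta\in C_0^\infty(\R^n)$. For
each $T>0$ there is a probability measure on $C([-T,T];\R^n)$, carried by Lipschitz
curves with $\dot Z=W(Z)$ almost everywhere, under which $Z(s)$ has law $\hat\mu$ for
every $s$.
\end{quote}

\subsection{Propagation away from $\Gamma$}

The first lemma identifies the curves that this principle will provide.

\begin{lemma}\label{lem:curves}
Let $\gamma$ be a curve in $\Char(P)$, defined on an open interval, with $\pi\gamma$
continuous and $\gamma(s)\notin\cH\cup\cG_d$ for almost every $s$. Suppose that
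$c\circ\gamma$ is locally Lipschitz and
\begin{equation}\label{eq:ode}
(c\circ\gamma)'=(H_pc)\circ\gamma\quad\text{almost everywhere,}
\end{equation}
for each coordinate $c$ among $(x,\xi)$ in the interior, and among $(x,\xi')$ near the
boundary. Then $\gamma$ is a generalized bicharacteristic.
\end{lemma}

\begin{proof}
Above $\Omega$, $\gamma$ is an integral curve of $H_p$. Consider a time, say $0$, at
which $x_d=0$. The functions $e=1-R(x,\xi')$ and $\kappa$ are Lipschitz along $\gamma$,
and $e=\xi_d^2$ outside $\cH$. The equation $(\dot x',\dot\xi')=H'_R$ holds at every
time, since its right side is continuous. Almost everywhere,
\begin{equation}\label{eq:e}
|\dot x_d|=2\sqrt e,\qquad\dot e=\kappa\,\dot x_d .
\end{equation}

\emph{Case $\gamma(0)\in\cH\cup\cG_d$.} Take an interval around $0$ on which $e>0$
throughout, or $\kappa>0$ throughout. At each zero of $x_d$ in this interval,
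$\gamma\in\cH\cup\cG_d$, so these zeros form a null set. Between two of them, $x_d$ would
thus have a positive maximum. There $e=0$ and $2\kappa=\ddot x_d\le0$, which is
impossible. Hence $0$ is the only zero. On each side $\gamma$ is an integral curve of
$H_p$ in $\{x_d>0\}$, so $\xi_d(\pm0)=\pm\sqrt{e(0)}$. This is property c) of
Section~\ref{sec:geometry} if $e(0)>0$, and it gives a) if $e(0)=0$.

\emph{Case $e(0)=0$ and $\kappa(0)\le0$.} By~\eqref{eq:e}, $|\dot e|\le C\sqrt e$. So
$e=O(s^2)$, $\dot x_d=O(|s|)$ and $x_d=O(s^2)$. As $x_d\ge0$,
\[
e(s)=\kappa(0)x_d(s)+\int_0^s\big(\kappa(t)-\kappa(0)\big)\dot x_d(t)\,dt\le C|s|^3 .
\]
Thus $x_d$ and $\xi_d$ are both $o(s)$, which gives b).
\end{proof}

\begin{proposition}\label{prop:off}
Under (G1), the measure $\mu$ is carried by $\pi^{-1}\Gamma$.
\end{proposition}

\begin{proof}
We first map phase space to $\R^n$ so that reflections become continuous. Take a
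finite partition of unity on $\overline\Omega$ subordinate to homogeneous charts.
According as a chart is adapted to $\Omega$, $\pa\Omega$ or $\Gamma$, multiply its cutoff
by the fields
\[
\pa_{y_j};\qquad\quad\pa_{y_j},\ x_d\pa_{x_d};\qquad\quad
\pa_{y_j},\ x_1\pa_{x_1},\ x_d\pa_{x_1},\ x_d\pa_{x_d}.
\]
Call the resulting fields $X_1,\dots,X_N$, and set
\[
\Phi(x,\xi)=(x,\,X_1\cdot\xi,\dots,X_N\cdot\xi)\in\R^{d+N}.
\]
The components of $\Phi$ are admissible. At a point of $\Omega$,
$\pa\Omega\setminus\Gamma$ or $\Gamma$, the $X_l$ span the tangent space of that set.
Locally away from $\Gamma$, each coordinate $c$ of Lemma~\ref{lem:curves} is a smooth
function of $\Phi$. In particular, away from $\Gamma$, the image of
$\{x\in\overline\Omega,\ p=0\}$ under $\Phi$ is identified with $\Char(P)$.

By Propositions~\ref{prop:support} and~\ref{prop:diffractive}, $\mu$ is carried by
\[
\Lambda=\{x\in\Omega,\ p=0\}\ \cup\ \big(\cG\setminus(\cG_d\cup\pi^{-1}\Gamma)\big)\ \cup\ S^*\Gamma .
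\]
This set is $\sigma$-compact, and $\Phi$ is injective on it. So we can define a bounded
Borel field $W$ by $W\circ\Phi=H_p\Phi$ on $\Lambda$, and $W=0$ outside $\Phi(\Lambda)$.
Let $\hat\mu=\Phi_*\mu$. Proposition~\ref{prop:transport} gives
\[
\int W\cdot\nabla\Theta\,d\hat\mu=\int H_p(\Theta\circ\Phi)\,d\mu=0 ,
\]
so the superposition principle applies on $[-T,T]$.

By Fubini's theorem, almost every curve $Z$ lies in $\Phi(\Lambda\cap\supp\mu)$ at almost
every time. By continuity it lies in the compact set $\Phi(\supp\mu)$ at all times, so
its base point never enters $\omega$. On any interval where the base point avoids
$\Gamma$, the chain rule gives~\eqref{eq:ode}. By Lemma~\ref{lem:curves}, $Z$ is a
generalized bicharacteristic there.

The values $Z(0)$ of these curves contain a set of full $\hat\mu$-measure. Suppose that
$\mu$ has mass away from $\Gamma$. Intersecting over integers $T$, we find
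$\rho\in\Lambda$ with $\pi(\rho)\notin\Gamma$ such that, for every $T$, one of these curves
has $Z(0)=\Phi(\rho)$. Take $s_0$ from (G1) and $T>|s_0|$. By uniqueness, $Z$ coincides
with $\gamma(\cdot,\rho)$ until it meets $\Gamma$, and hence up to the time $s_0$. Its
base point is then in $\omega$, a contradiction.
\end{proof}

Under the mGCC we have $\Gamma\subset\omega$, so Propositions~\ref{prop:support}
and~\ref{prop:off} already contradict each other. This completes the proof of the
theorems of~\cite{CR}. The general case needs one more observation.

\subsection{Propagation on $\Gamma$}\label{sec:gamma}

\begin{proof}[End of the proof of Theorems~\ref{th:resolvent} and~\ref{th:decay}]
By Propositions~\ref{prop:support} and~\ref{prop:off}, $\mu$ is a probability measure
on $S^*\Gamma$. Let $b(y,\eta)$ be a real test function in a chart of $T^*\Gamma$, and fix
a small $\eps$. The function $\phi(|z|/\eps)b$ is admissible, and by~\eqref{eq:pS} its
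derivative along $H_p$ equals $H_{R_\Gamma}b$ on $S^*\Gamma$.
Proposition~\ref{prop:transport} gives $\int H_{R_\Gamma}b\,d\mu=0$. So $\mu$ is invariant
under the smooth flow $\gamma_{\rm sing}$. By (G2), its support contains a point above
$\omega$, contrary to Proposition~\ref{prop:support}. Hence~\eqref{eq:scalar} holds, and
both theorems follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} \textsc{Ambrosio, L., Gigli, N., Savar\'e, G.,} Gradient flows in metric
spaces and in the space of probability measures. Second edition, Birkh\"auser, 2008.

\bibitem{AT} \textsc{Ambrosio, L., Trevisan, D.,} Well-posedness of Lagrangian flows and
continuity equations in metric measure spaces. \textit{Anal. PDE}, 2014 \textbf{7},
1179--1234.

\bibitem{BLR} \textsc{Bardos, C., Lebeau, G., Rauch, J.,} Sharp sufficient conditions for
the observation, control, and stabilization of waves from the boundary.
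\textit{SIAM J. Control Optim.}, 1992 \textbf{30}, 1024--1065.

\bibitem{BLM} \textsc{Bey, R., Loh\'eac, J.-P., Moussaoui, M.,} Singularities of the
solution of a mixed problem for a general second order elliptic equation and boundary
stabilization of the wave equation. \textit{J. Math. Pures Appl.}, 1999 \textbf{78},
1043--1067.

\bibitem{BDL} \textsc{Burq, N., Dehman, B., Le Rousseau, J.,} Measure and continuous
vector field at a boundary II: geodesics and support propagation. arXiv:2407.02259.

\bibitem{BL} \textsc{Burq, N., Lebeau, G.,} Mesures de d\'efaut de compacit\'e, application
au syst\`eme de Lam\'e. \textit{Ann. Sci. \'Ecole Norm. Sup.}, 2001 \textbf{34}, 817--870.

\bibitem{Ch} \textsc{Christianson, H.,} A one point non-concentration estimate for Laplace
eigenfunctions on polygons. arXiv:1808.03332.

\bibitem{CT} \textsc{Christianson, H., Toth, J. A.,} Non-concentration and restriction
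bounds for Neumann eigenfunctions of piecewise $C^\infty$ bounded planar domains.
arXiv:2012.15237.

\bibitem{CR} \textsc{Cornilleau, P., Robbiano, L.,} Exponential stabilization of waves for
the Zaremba boundary condition. \textit{Pure Appl. Anal.}, 2024 \textbf{6}, 1--71.
Statements are quoted from arXiv:2110.05986.

\bibitem{Ge} \textsc{Gearhart, L.,} Spectral theory for contraction semigroups on Hilbert
space. \textit{Trans. Amer. Math. Soc.}, 1978 \textbf{236}, 385--394.

\bibitem{GL} \textsc{G\'erard, P., Leichtnam, \'E.,} Ergodic properties of eigenfunctions
for the Dirichlet problem. \textit{Duke Math. J.}, 1993 \textbf{71}, 559--607.

\bibitem{Ho} \textsc{H\"ormander, L.,} The analysis of linear partial differential
operators III. Springer, 1985.

\bibitem{Hu} \textsc{Huang, F. L.,} Characteristic conditions for exponential stability of
linear dynamical systems in Hilbert spaces. \textit{Ann. Differential Equations}, 1985
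\textbf{1}, 43--56.

\bibitem{Leb} \textsc{Lebeau, G.,} \'Equation des ondes amorties. In \textit{Algebraic and
geometric methods in mathematical physics}, Kluwer, 1996, 73--109.

\bibitem{MS} \textsc{Melrose, R. B., Sj\"ostrand, J.,} Singularities of boundary value
problems I. \textit{Comm. Pure Appl. Math.}, 1978 \textbf{31}, 593--617.

\bibitem{Pr} \textsc{Pr\"uss, J.,} On the spectrum of $C_0$-semigroups.
\textit{Trans. Amer. Math. Soc.}, 1984 \textbf{284}, 847--857.

\bibitem{Sh} \textsc{Shamir, E.,} Regularization of mixed second-order elliptic problems.
\textit{Israel J. Math.}, 1968 \textbf{6}, 150--168.

\bibitem{Ta} \textsc{Tataru, D.,} On the regularity of boundary traces for the wave
equation. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 1998 \textbf{26}, 185--206.

\bibitem{Va} \textsc{Vasy, A.,} Propagation of singularities for the wave equation on
manifolds with corners. \textit{Ann. of Math.}, 2008 \textbf{168}, 749--812.

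\bibitem{Zw} \textsc{Zworski, M.,} Semiclassical analysis. Graduate Studies in Mathematics
\textbf{138}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
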